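\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\cS}{{\cal S}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cL}{{\cal L}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}
\baselineskip18pt
\title{Attainable Entropy Histories in Random Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which time dependences of the Gibbs-Shannon and conditional Kullback-Leibler entropies can be produced by the choice of the initial density. For every stable linear Fokker-Planck equation the answer is complete, up to a scale factor and uniform approximation. The Gibbs-Shannon entropy can follow an arbitrary continuous curve towards equilibrium, unless the drift matrix is diagonalizable and all its eigenvalues have the same real part. The overdamped and critically damped oscillators therefore admit every temporal pattern, while the underdamped one does so precisely over half a period. For Smoluchowski gases in confining polynomial potentials, the isotropic harmonic trap is the only exception. We also characterize the entropy per particle in the many-particle limit of linear systems, and show that the Fisher information need not be convex along the heat flow in dimensions $170$ and higher.
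\end{abstract}
\vskip0.2cm
\hspace*{0.6cm} PACS numbers: 02.50.-r, 89.70.+c, 05.40.-a

\section{Introduction}

A diffusing system can be assigned several entropies, and they need not evolve alike. Let a probability density $\rho(x,t)$ relax to an invariant density $\rho_*=e^{-V}$, with energy measured in units of $k_BT$ and all variables dimensionless. The two usual candidates are the Gibbs-Shannon entropy and the conditional Kullback-Leibler entropy,
\begin{equation}
\cS(t)=-\int\rho\ln\rho\,dx\,,\qquad \cH_c(t)=-\cK(t)=-\int\rho\ln\frac{\rho}{\rho_*}\,dx\,.
\end{equation}
Write $\cS_*$ for the entropy of $\rho_*$ and $\cU(t)=\int V(\rho-\rho_*)\,dx$ for the excess energy, so that $\dot\cQ=-\dot\cU$ is the rate of heat release. Then
\begin{equation}
\cS-\cS_*=\cU-\cK\,,\qquad \dot\cH_c=\dot\cS+\dot\cQ\geq0\,. \label{balance}
\end{equation}

Garbaczewski \cite{gar} used this balance to contrast the monotonic growth of $\cH_c$ with the varied behavior of $\cS$. His catalogue of temporal patterns, partly drawn from Mackey and Tyran-Kami\'nska \cite{mt} (see also \cite{mt2}), concerns Gaussian initial densities. For the one-dimensional Ornstein-Uhlenbeck process $\cS$ is then monotonic. For the noisy oscillator, in the overdamped and critical regimes, there are five scenarios, with at most two sign changes of $\dot\cS$. Persistent oscillations occur only in the underdamped regime.

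For general initial data, the available results are inequalities. There are sharp decay bounds for $\cK$ under linear drifts, \cite{bgl,ae,monm}. There are also Costa's concavity of the entropy power \cite{costa} and the related single crossing properties of Gaussian channels, \cite{gwsv,bpps,rpd}. They do not tell whether further restrictions exist.

For free Brownian motion, further restrictions were conjectured: all time derivatives of $\cS$ should alternate in sign, \cite{mckean,cg}. Gu and Sellke \cite{gs} recently disproved this for the fifth derivative. The third derivative has the conjectured sign in dimensions up to four, \cite{cg,gyg}. Zou, Fan, Gao and Wang \cite{zou} disproved the stronger log-convexity of $\dot\cS$ in two dimensions and left open its plain convexity in high dimensions.

Our goal is to describe \emph{all} attainable histories. For linear systems we find all possible shapes of the terms in Eq.~(\ref{balance}) (Result 1), and a spectral criterion for $\cS$ to be free of any restriction (Result 2). For the oscillator this reverses the Gaussian picture: only the underdamped regime is constrained (Result 3). We then treat polynomial potentials (Result 4), the entropy per particle on its absolute scale (Result 5), and the convexity question (Result 6).

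\section{Gibbs-Shannon and Kullback-Leibler entropies of linear diffusions}

This section collects known facts in the form we need. Inequalities between symmetric matrices, and monotonicity of matrix functions, are meant in the sense of quadratic forms. Consider, in $R^d$,
\begin{equation}
\partial_t\rho=-\nabla\cdot(Fx\,\rho)+\nabla\cdot(D\nabla\rho) \label{fp}
\end{equation}
with constant real matrices $F$ and $D=D^T\geq0$. The underlying process is $X_t=M_tX_0+\xi_t$, where $M_t=e^{tF}$ and $\xi_t$ is an independent centered Gaussian vector with covariance $\Gamma_t=2\int_0^tM_sDM_s^T\,ds$. We always assume that $\Gamma_t>0$ for $t>0$, which allows for a singular $D$, and that $X_0$ has finite second moments. We set $C_t=\langle X_tX_t^T\rangle=M_tC_0M_t^T+\Gamma_t$.

For $t>0$ the density is smooth and positive. Let $\sigma_t=\nabla\ln\rho(X_t,t)$, and let $J_t=\langle\sigma_t\sigma_t^T\rangle$ be the Fisher matrix. From $\sigma_t=-\E[\Gamma_t^{-1}\xi_t|X_t]$ and $\langle\sigma_tX_t^T\rangle=-I$ we get
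\begin{equation}
\Gamma_t\leq J_t^{-1}\leq C_t\,. \label{cr}
\end{equation}
The matrix de Bruijn identity \cite{pv} concerns the sum of a square integrable vector and an independent nondegenerate Gaussian one. The gradient of its entropy with respect to the Gaussian covariance is half of its Fisher matrix. Applied to $M_t^{-1}X_t$, it gives
\begin{equation}
\dot\cS=\tr F+\tr(DJ_t)\,. \label{bruijn}
\end{equation}

For $0<s<t$ write $X_t=MX_s+\xi$, with $M=M_{t-s}$ and $\xi$ of covariance $\Gamma=\Gamma_{t-s}$. Following Stam and Blachman \cite{stam,blach}, we differentiate either factor of this convolution. Both $M^{-T}\sigma_s$ and $-\Gamma^{-1}\xi$ are then seen to have conditional mean $\sigma_t$ given $X_t$. Hence, for every matrix $B$,
\begin{equation}
\sigma_t=\E\left[BM^{-T}\sigma_s-(I-B)\Gamma^{-1}\xi\,\big|\,X_t\right]. \label{score}
\end{equation}
The two terms are independent and centered, and conditioning cannot increase a second moment matrix. Taking $\Sigma=MJ_s^{-1}M^T$ and $B=(\Sigma+\Gamma)^{-1}\Sigma$ we obtain $J_t\leq(\Sigma+\Gamma)^{-1}$. Since $\Gamma_t=M\Gamma_sM^T+\Gamma$, this and Eq.~(\ref{cr}) say that
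\begin{equation}
J_t^{-1}=M_tA(t)M_t^T+\Gamma_t\,,\qquad A(t)\ \mbox{nondecreasing},\quad 0\leq A(t)\leq C_0\,. \label{A}
\end{equation}
This is a form of the matrix single crossing property, \cite{bpps,rpd}. For Gaussian data $A$ is constant.

Let now $F$ be \emph{stable}, i.e.\ let all its eigenvalues have negative real parts. We choose linear coordinates in which $\rho_*$ is the standard Gaussian; this affects none of $\cK$, $\cU$ and $\cS-\cS_*$. Then $F+F^T=-2D$ and $\Gamma_t=I-M_tM_t^T$. With
\begin{equation}
G_t=M_t^TM_t\,,\qquad \Pi_t=M_t^TDM_t=-\tfrac12\dot G_t\geq0\,,
\end{equation}
we have $\|M_t\|\leq1$ and
\begin{equation}
\cU(t)=\tfrac12\tr[G_t(C_0-I)]\,. \label{U}
\end{equation}
Convexity of the relative entropy bounds $\cK$ by its average over point initial data:
\begin{equation}
0\leq\cK(t)\leq\tfrac12\left[\tr(G_tC_0)+\tr\Gamma_t-d-\ln\det\Gamma_t\right]\longrightarrow0\qquad(t\to\infty)\,. \label{decay}
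\end{equation}
We call the initial density \emph{admissible} if $\cK(0)<\infty$. Then $\cK$ is continuous also at $t=0$, by monotonicity and lower semicontinuity.

The choice $B=MM^T$ in Eq.~(\ref{score}) gives $\sigma_t+X_t=M\,\E[\sigma_s+X_s|X_t]$, which is the gradient commutation rule behind the decay bounds of \cite{bgl,ae,monm}. Therefore the second moment matrix of $M_t^{-1}(\sigma_t+X_t)$,
$$
R(t)=M_t^{-1}(J_t-2I+C_t)M_t^{-T}\geq0\,,
$$
is nonincreasing. So is $W(t)=R(t)-C_0+I$. Equations (\ref{balance}), (\ref{bruijn}) and (\ref{U}) become
\begin{equation}
\dot\cH_c=\tr[\Pi_tR(t)]\,,\qquad \dot\cS=\tr[\Pi_tW(t)]\,. \label{rates}
\end{equation}

\section{Rare components in the entropy evaluation}

To produce prescribed histories we shall add to the equilibrium density a few components of very small weight. A component of weight $p$ contributes to $\cK$, at leading order, only while its own relative entropy exceeds $\ln(1/p)$. A threshold of this kind is known in sparse estimation as the all-or-nothing phenomenon, \cite{rxz}. We need a uniform estimate for several components.

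Let $\rho_*$ be any reference density. Let $\mu_0,\dots,\mu_k$ be densities with finite relative entropies $\cK_i$, and let $v_i$ be the standard deviation of $\ln(\mu_i/\rho_*)$ under $\mu_i$. For $0<p_i\leq1/(4k)$ and $p=\sum_{i=1}^kp_i$, put
\begin{equation}
\rho=\tfrac12\mu_0+\left(\tfrac12-p\right)\rho_*+\sum_{i=1}^kp_i\mu_i\,. \label{mix}
\end{equation}
We write $y_+=\max(y,0)$.

For an upper bound, consider first $(1-\epsilon)\rho_*+\epsilon\mu_i$ and set $r=\mu_i/\rho_*$. Its relative entropy is
$$
(1-\epsilon)\int\rho_*\ln(1-\epsilon+\epsilon r)\,dx+\epsilon\int\mu_i\ln(1-\epsilon+\epsilon r)\,dx\,.
$$
The first integral is nonpositive by Jensen's inequality. Since $\ln(1+y)\leq\ln2+(\ln y)_+$, the second is at most $\ln2+(\cK_i+\ln\epsilon)_++v_i$. The density (\ref{mix}) is a convex combination of $\mu_0$, with weight $1/2$, and of $k$ such mixtures with $\epsilon=2kp_i$, each with weight $1/(2k)$. By convexity,
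$$
\cK\leq\tfrac12\cK_0+\sum_{i=1}^kp_i\left[(\cK_i+\ln p_i)_++v_i+\ln4k\right].
$$

For a lower bound, let $\tilde\rho=\rho-\sum_{i\geq1}p_i\mu_i$, which has mass $1-p$. Jensen's inequality gives
$$
\int\tilde\rho\ln\frac{\rho}{\rho_*}\,dx\geq\int\tilde\rho\ln\frac{\tilde\rho}{\rho_*}\,dx\geq(1-p)\ln(1-p)\geq-p\,.
$$
Since $\rho\geq p_i\mu_i$ and $\rho\geq\rho_*/4$, we also have
$$
\int\mu_i\ln\frac{\rho}{\rho_*}\,dx\geq\max(\cK_i+\ln p_i,\,-\ln4)\geq(\cK_i+\ln p_i)_+-\ln4\,.
$$
Adding these contributions and comparing with the upper bound, we arrive at
\begin{equation}
\Big|\,\cK-\sum_{i=1}^kp_i(\cK_i+\ln p_i)_+\Big|\leq\tfrac12\cK_0+\sum_{i=1}^kp_i\,(v_i+1+\ln4k)\,. \label{rare}
\end{equation}

The threshold terms will be combined by means of an elementary remark. Let $f$ be a $C^2$ function on an interval $[u_0,u_1]$. Let $q$ be continuous on that interval and $C^2$ inside, with $q''>0$, and let $q''$ be bounded away from zero on the set where $f''\neq0$. Then $\Phi=\beta q-f$ is convex for large $\beta$. Replacing $\Phi$ by its polygonal interpolants, we see that $f$ is a uniform limit of functions
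\begin{equation}
f(u_0)+\beta\,[q(u)-q(u_0)]-b\,(u-u_0)-\sum_iw_i\,(u-c_i)_+ \label{poly}
\end{equation}
with finitely many $w_i\geq0$ and $u_0<c_i<u_1$. If $\Phi$ is nondecreasing, then $b\geq0$.

\section{Attainable temporal behavior of entropies}

\subsection{Linear system}

Let $F$ be stable. Let $\fB$ be the space of continuous functions on $[0,\infty)$ which vanish at infinity, with the supremum norm. We call $f\in\fB$ a \emph{profile} of $\cS-\cS_*$ if it is a uniform limit of functions $\Lambda(\cS-\cS_*)$, where the number $\Lambda>0$ and the admissible initial density may vary. The equation and the dimension are kept fixed. Profiles of the pair $(\cK,\cU)$ are defined in the same way, with a common factor $\Lambda$. Every finite sequence of strict rises and falls of a profile is displayed by an actual solution.

The profiles will be expressed through the noise-free motion $\dot x=Fx$. Its trajectory starting at $z$ has the nonincreasing energy $\frac12|M_tz|^2$. Let $\fU$ be the linear span of these energy curves, that is, the space of functions $\frac12\tr(G_tB)$ with $B=B^T$. Let $\fK\subset\fB$ be the closed convex cone generated by the truncated energy curves
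\begin{equation}
\left(\tfrac12|M_tz|^2-c\right)_+\,,\qquad z\in R^d,\quad c>0\,. \label{hinge}
\end{equation}

We first show that $(\cK,\cU)\in\fK\times\fU$ for all admissible data. For $\cU$ this is Eq.~(\ref{U}). By Eqs.~(\ref{decay}) and (\ref{rates}), $\cK(t)=\int_t^\infty\tr[\Pi_sR(s)]\,ds$. Put $R_n(s)=R(\lceil ns\rceil/n)$ for $s\leq n$ and $R_n(s)=0$ for $s>n$. Then $0\leq R_n\leq R$ and $R_n\to R$ almost everywhere. As $\cK(0)<\infty$, dominated convergence shows that $\int_t^\infty\tr(\Pi_sR_n)\,ds\to\cK(t)$ uniformly in $t$. Splitting the downward jumps of $R_n$ into rank one matrices, we write $R_n$ as a finite sum of terms $zz^T\,{\bf 1}_{s\leq\tau}$. Each term contributes
$$
\int_t^\infty{\bf 1}_{s\leq\tau}\,z^T\Pi_sz\,ds=\left(\tfrac12|M_tz|^2-\tfrac12|M_\tau z|^2\right)_+ .
$$
Thus $\cK\in\fK$.

Conversely, fix $B=B^T$ and
$$
\kappa(t)=\sum_{i=1}^kw_i\left(\tfrac12|M_tz_i|^2-1\right)_+\,,\qquad w_i>0\,.
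$$
Such sums are dense in $\fK$, since $c$ can be absorbed in $z_i$ and $w_i$. For large $L$ set
$$
\delta=Le^{-L}\,,\qquad p_i=w_ie^{-L}\,,\qquad B'=B-\sum_iw_iz_iz_i^T\,.
$$
Take the initial density (\ref{mix}), where $\mu_0$ is the centered Gaussian with covariance $I+2\delta B'$, and $\mu_i$ is the Gaussian with covariance $I$ and mean $\sqrt L\,z_i$. Then $C_0=I+\delta B$.

The evolution preserves the form (\ref{mix}). At time $t$ the covariance of $\mu_0$ is $I+2\delta M_tB'M_t^T$, while $\mu_i$ has covariance $I$ and mean $\sqrt L\,M_tz_i$. Uniformly in $t$, we have $\cK_0=O(\delta^2)$, $\cK_i=\frac L2|M_tz_i|^2$ and $v_i\leq\sqrt L\,|z_i|$. Equations (\ref{rare}) and (\ref{U}) yield
\begin{equation}
\sup_{t\geq0}\left|\delta^{-1}\cK(t)-\kappa(t)\right|=O(L^{-1/2})\,,\qquad \delta^{-1}\cU(t)=\tfrac12\tr(G_tB)\,. \label{approx}
\end{equation}
We have proved the following classification.

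{\bf Result 1:} \emph{For every stable equation (\ref{fp}), the set of profiles of $(\cK,\cU)$ is exactly $\fK\times\fU$. The set of profiles of $\cS-\cS_*$ is the closure $\fS$ of $\fU-\fK$. Finite mixtures of Gaussians suffice as initial data.}

In particular, the shapes of the conditional entropy and of the heat release can be prescribed independently. The amplitude $\delta$ is small for one particle. For $\lfloor1/\delta\rfloor$ independent, identically prepared particles, the total entropies approach the profile with no scale factor.

Next we decide when $\fS$ is all of $\fB$. Let $Fz=\lambda z$, with a complex unit vector $z=z'+iz''$ and ${\rm Re}\,\lambda=-a$. We use
$$
u=e^{-2at}=|M_tz'|^2+|M_tz''|^2
$$
as a new time variable on $[0,1]$. It belongs to $\fU$. Both summands are nonincreasing in $t$, so that for $c=e^{-2a\tau}$
$$
(u-c)_+=\left(|M_tz'|^2-|M_\tau z'|^2\right)_++\left(|M_tz''|^2-|M_\tau z''|^2\right)_+\in\fK\,.
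$$

If $F$ has another eigenvalue with real part $-a'\neq-a$, then $u^{a'/a}\in\fU$. If $F$ is not diagonalizable, we choose $\lambda$ and $z$ so that $Fy=\lambda y+z$ for some $y$. Then ${\rm Re}\,(\bar z^TG_ty)=e^{-2at}[{\rm Re}\,(\bar z^Ty)+t]$ lies in $\fU$, and so does $u\ln u$. In either case, after a possible change of sign, $\fU$ contains a function $q(u)$ with $q(0)=0$ and $q''>0$ on $(0,1]$.

Let $f$ be smooth on $[0,\infty)$ and vanish for large $t$. As a function of $u$ it is smooth and vanishes near $u=0$. The approximants (\ref{poly}) on $[0,1]$ belong to $\fU-\fK$, hence $f\in\fS$. Such $f$ are dense, so $\fS=\fB$.

In the remaining case $F$ is diagonalizable and all eigenvalues have real part $-a$. Then $e^{2at}\Pi_t\geq0$ is a trigonometric polynomial, with some constant term $\bar\Pi$. Convolve a smooth compactly supported probability density with uniform densities on intervals of length $2\pi/|\nu|$, one for each nonzero frequency $\nu$. This gives a smooth density $\chi$, which we may take supported in an interval $(0,l)$, such that $\int\chi(t-s)e^{2at}\Pi_t\,dt=\bar\Pi$ for all $s\geq0$. Since $W$ is nonincreasing, Eq.~(\ref{rates}) gives
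\begin{equation}
\int\chi(t)\,e^{2at}\dot\cS\,dt\ \geq\ \tr[\bar\Pi\,W(l)]\ \geq\ \int\chi(t-l)\,e^{2at}\dot\cS\,dt\,. \label{obstruction}
\end{equation}
After an integration by parts, this says that a nonzero continuous linear functional on $\fB$ is nonnegative on $\fS$. Therefore $\fS\neq\fB$.

{\bf Result 2:} \emph{Every continuous function on $[0,\infty)$ which vanishes at infinity is a profile of $\cS-\cS_*$ if and only if the stable matrix $F$ has two eigenvalues with different real parts, or is not diagonalizable over the complex numbers.}

{\bf Example 1:} For the Ornstein-Uhlenbeck process $F=-\gamma I$ and $G_t=uI$, with $u=e^{-2\gamma t}$. By Result 1, the profiles of $\cK$ are exactly the continuous, convex, nondecreasing functions of $u$ which vanish at $u=0$. Those of $\cS-\cS_*$ are exactly the continuous concave functions of $u$ which vanish at $u=0$. The necessity of these conditions is the familiar Bakry-\'Emery inequality \cite{bgl}, and we learn that there is no other restriction on the shape.

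The profile $\min(u,1-u)$ shows that growth followed by decay occurs already for $d=1$, where Gaussian data cannot produce it. Decay followed by growth never occurs. By contrast, a particle in a planar harmonic trap with two unequal spring constants admits every profile.

\subsection{Phase-space dynamics}

Consider the oscillator $\dot x=v$, $\dot v=-\gamma v-\omega^2x+\sqrt{2\gamma}\,\eta(t)$, where $\eta$ is a standard white noise and $\gamma,\omega>0$. In the coordinates $(\omega x,v)$ its Kramers equation is Eq.~(\ref{fp}) with
\begin{equation}
F=\begin{pmatrix}0&\omega\\-\omega&-\gamma\end{pmatrix},\qquad D=\begin{pmatrix}0&0\\0&\gamma\end{pmatrix}.
\end{equation}
For $\gamma>2\omega$ the eigenvalues are real and distinct, and for $\gamma=2\omega$ there is a Jordan block. In both regimes Result 2 gives $\fS=\fB$.

For $\gamma<2\omega$ put $\Omega=(\omega^2-\gamma^2/4)^{1/2}$ and let $\Theta=\pi/\Omega$ be the half-period. Then $M_{t+\Theta}=-e^{-\gamma\Theta/2}M_t$ and $\Pi_{t+\Theta}=e^{-\gamma\Theta}\Pi_t$. By Eq.~(\ref{rates}), every solution obeys
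\begin{equation}
\dot\cS(t+\Theta)\leq e^{-\gamma\Theta}\,\dot\cS(t)\,,\qquad \dot\cH_c(t+\Theta)\leq e^{-\gamma\Theta}\,\dot\cH_c(t)\,,\qquad t>0\,. \label{half}
\end{equation}
So if $\dot\cS$ is negative at some instant, it is negative again after every half-period. On a time window longer than $\Theta$, we may integrate the first inequality against a narrow smooth bump. As in Eq.~(\ref{obstruction}), this imposes a nontrivial restriction on the increments of all profiles.

On a window $[t_0,t_0+\Theta]$ no restriction survives. Choose $z$ and $y$ so that the noise-free trajectories $M_tz$ and $M_ty$ have velocities
$$
v_z=e^{-\gamma t/2}\sin\Omega(t-t_0)\,,\qquad v_y=e^{-\gamma t/2}\cos\Omega(t-t_0)\,.
$$
The functions $u=\frac12z^TG_tz$ and $q=\frac12z^TG_ty$ lie in $\fU$, with $\dot u=-\gamma v_z^2$ and $\dot q=-\gamma v_zv_y$. Thus $u$ is positive and strictly decreasing on the window. Inside it $dq/du=\cot\Omega(t-t_0)$, whence $d^2q/du^2>0$.

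A smooth function $f(t)$ which is constant near both ends of the window is a smooth function of $u$, and its second derivative vanishes near the ends. Its approximants (\ref{poly}) are, up to an additive constant, restrictions of elements of $\fU-\fK$. Such $f$ are dense among the continuous functions on the window. We may summarize as follows.

{\bf Result 3:} \emph{For the overdamped or critically damped oscillator every $f\in\fB$ is a profile of $\cS-\cS_*$. In particular, the number of sign changes of $\dot\cS$ has no upper bound. The underdamped oscillator obeys Eq.~(\ref{half}). In that regime, the functions $\Lambda[\cS(t)-\cS(t_0)]$ are dense among the continuous functions on $[t_0,t_0+l]$ vanishing at $t_0$ if and only if $l\leq\pi/\Omega$.}

The heat release always stays in a space of dimension three, by Eq.~(\ref{U}). The additional patterns are therefore carried by the conditional entropy, although that entropy remains monotonic.

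\subsection{Nonlinear system}

We pass to the Smoluchowski equation $\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\nabla V)$ in $R^d$. Let $V$ be a polynomial of degree $n\geq2$ whose leading homogeneous part $V_n$ is positive away from the origin. By a \emph{gas} we mean any finite number of noninteracting particles which obey this equation, with a joint initial density of finite relative entropy. Here $\cS$ and $\cS_*$ denote total entropies.

Let $\fG$ be the set of $f\in\fB$ all of whose positive multiples are uniform limits of functions $\cS-\cS_*$ of gases. Entropies of independent gases add, so $\fG$ is a closed convex cone. If $\Lambda(\cS-\cS_*)\to f$ along a sequence with $\Lambda\to\infty$, then $f\in\fG$: to obtain $\theta f$, take $\lfloor\theta\Lambda\rfloor$ independent copies.

The case $n=2$ is covered by subsection 4.1. If the Hessian of $V$ is a multiple of $I$, the whole gas falls under Example 1. Otherwise $\fG=\fB$, by Result 2 and Eq.~(\ref{approx}).

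Let $n\geq4$. The generator $\cL=\Delta-\nabla V\cdot\nabla$ is self-adjoint in $L^2(\rho_*)$, whose scalar product we denote by $(\cdot,\cdot)$, and its domain contains the polynomials. The operator $-\cL$ is unitarily equivalent to $-\Delta+\frac14|\nabla V|^2-\frac12\Delta V$, whose potential tends to infinity. Its spectrum is therefore discrete, $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots\to\infty$, \cite{bgl}.

We claim that $V$ has components in infinitely many eigenspaces. The polynomial $\cL^kV$ has degree at most $n+k(n-2)$, and its part of that degree is $(-\nabla V_n\cdot\nabla)^kV_n$. Let $e$ maximize $V_n$ on the unit sphere. On the ray $x=re$ the field $\nabla V_n$ is radial, and $-\nabla V_n\cdot\nabla$ acts as $-nV_n(e)r^{n-1}\partial_r$. No power of this operator annihilates $r^n$. Hence the $\cL^kV$ have distinct degrees and are linearly independent, which proves the claim. In particular, $V$ has a nonzero component at some eigenvalue $\lambda'>2\lambda_1$.

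Take a bounded function $\psi$ with $(1,\psi)=0$, and the one-particle initial density $\rho_\epsilon=\rho_*(1+\epsilon\psi)$, where $\epsilon>0$ and $\epsilon\sup|\psi|\leq1/2$. It evolves into $\rho_*(1+\epsilon e^{t\cL}\psi)$, and $\epsilon|e^{t\cL}\psi|\leq1/2$. Uniformly in $t$,
\begin{equation}
\cU_\epsilon(t)=\epsilon\,(V,e^{t\cL}\psi)\,,\qquad \cK_\epsilon(t)=\tfrac12\epsilon^2\|e^{t\cL}\psi\|^2+O(\epsilon^3)\,. \label{small}
\end{equation}
Letting $\epsilon\to0$, for $\psi$ and for $-\psi$, we get $\pm(V,e^{t\cL}\psi)\in\fG$. As $e^{t\cL}$ is a contraction, this extends to all square integrable $\psi$ of zero mean. Thus $\pm e^{-\lambda't}\in\fG$.

Now apply Eq.~(\ref{rare}) to $N$ particles, with the reference density $\rho_*^{\otimes N}$ and
$$
k=1\,,\qquad \mu_0=\rho_*^{\otimes N}\,,\qquad \mu_1=\rho_\epsilon^{\otimes N}\,,\qquad p_1=e^{-cN}\,,\quad c>0\,.
$$
At time $t$ we have $\cK_0=0$, $\cK_1=N\cK_\epsilon(t)$ and $v_1=O(\sqrt N)$, uniformly in $t$. Therefore
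$$
\cS-\cS_*=p_1N\left[\,\cU_\epsilon-(\cK_\epsilon-c)_++O(N^{-1/2})\right].
$$
Since $p_1N\to0$ and $-\cU_\epsilon\in\fG$, it follows that $-(\cK_\epsilon-c)_+\in\fG$. Replace $c$ by $\epsilon^2c/2$, divide by $\epsilon^2/2$ and let $\epsilon\to0$. Then let $\psi$ approach a normalized eigenfunction for $\lambda_1$. With $u=e^{-2\lambda_1t}$, we obtain $-(u-c)_+\in\fG$ for every $c>0$, and hence also $-u\in\fG$.

Finally, $q=e^{-\lambda't}=u^\alpha$ with $\alpha=\lambda'/(2\lambda_1)>1$. If $f$ is smooth and vanishes for large $t$, the convex function $\Phi=\beta q-f$ has zero slope at $u=0$ and is nondecreasing. So $b\geq0$ in Eq.~(\ref{poly}), every term there lies in $\fG$, and $f\in\fG$.

{\bf Result 4:} \emph{Let $V$ be a polynomial with positive leading part, other than an isotropic quadratic one. For every $f\in\fB$ and every $\varepsilon>0$ there is a gas with $\sup_{t\geq0}|\cS(t)-\cS_*-f(t)|<\varepsilon$. In an isotropic quadratic potential with Hessian $\gamma I$, the entropy of every gas is a concave function of $e^{-2\gamma t}$.}

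\subsection{Many-particle system}

So far we have either rescaled the entropy or left the particle number free. We now ask for the entropy \emph{per particle}, on its absolute scale. Let $N$ noninteracting particles obey Eq.~(\ref{fp}), where $F$ need not be stable. Their joint initial law is arbitrary, with finite second moments, and we consider $t>0$.

Let $J_t$ and $C_t$ now denote the averages of the $N$ diagonal $d\times d$ blocks of the Fisher and second moment matrices. Equation (\ref{score}) holds for each particle with the same $B$. After averaging over particles, the derivation of Eqs.~(\ref{cr})--(\ref{A}) is unchanged. Hence $s=\cS/N$ satisfies
\begin{equation}
\dot s=\tr F+\tr\left[D\left(M_tA(t)M_t^T+\Gamma_t\right)^{-1}\right] \label{limit}
\end{equation}
with $A$ nondecreasing and $0\leq A\leq C_0$. The right-hand side is bounded on compact subsets of $(0,\infty)$, uniformly in $N$ and in the data. Suppose that $C_0\to C$ along a sequence of initial laws. By Helly's selection theorem and dominated convergence, every limit of $[\cS(t)-\cS(1)]/N$ again satisfies Eq.~(\ref{limit}), with a nondecreasing $A$ between $0$ and $C$.

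We shall show that every such $A$ occurs. The construction is a superposition code \cite{cover}, with the tree structure of Derrida's generalized random energy model \cite{derrida}. For the scalar Gaussian channel, the information curves of such codes were computed in \cite{mgs,bs}. We give a direct argument which covers matrices and degenerate noise.

By dominated convergence and a diagonal argument, it suffices to treat step functions. Let $A=A_j$ on $(t_j,t_{j+1})$, where $0=t_0<\dots<t_k<t_{k+1}=\infty$ and $0\leq A_0\leq\dots\leq A_k=C$. The last equality is no restriction, since a step can be appended at an arbitrarily late time. Put
$$
\Sigma_j(t)=M_tA_jM_t^T+\Gamma_t\,,\qquad s_j(t)=\tfrac12\ln\det[2\pi e\,\Sigma_j(t)]\,.
$$
Then $\dot s_j=\tr F+\tr(D\Sigma_j^{-1})$, so $s_j-s_{j-1}$ is nonnegative and nonincreasing. Define $r_k=0$ and $r_{j-1}=r_j+s_j(t_j)-s_{j-1}(t_j)$. The difference $(r_j+s_j)-(r_{j-1}+s_{j-1})$ is nonnegative before $t_j$ and nonpositive after it. Consequently, the minimum
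\begin{equation}
s(t)=\min_{0\leq j\leq k}\,[r_j+s_j(t)] \label{envelope}
\end{equation}
is attained at $j$ on $(t_j,t_{j+1})$, and $s$ solves Eq.~(\ref{limit}).

Let $n_j=\lceil e^{N(r_{j-1}-r_j)}\rceil$ and $\nu_j=\prod_{i>j}n_i$. Consider words $w=(w_1,\dots,w_k)$ with $1\leq w_j\leq n_j$. To each final segment $(w_j,\dots,w_k)$ attach an independent random vector $y_j(w)\in(R^d)^N$. Its $N$ blocks are independent centered Gaussians with covariance $A_j-A_{j-1}$. We call this collection the \emph{table}. Each table defines an initial law, that of
$$
X_0=y_0+\sum_{j=1}^ky_j(w)\,,
$$
where $w$ is uniformly distributed and $y_0$ is a further independent Gaussian vector, with independent centered blocks of covariance $A_0$.

Fix $t>0$. Let $g_j$ be the centered Gaussian density with $N$ independent blocks of covariance $\Sigma_j(t)$, and set
$$
\zeta_j=X_t-M_t\sum_{i>j}y_i(w)\,,\qquad Z_j=\ln\nu_j-\ln g_j(\zeta_j)\,.
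$$
Below, $\E$ includes the average over tables. Under this average $\zeta_j$ has density $g_j$. Hence $Z_j$ has mean $N(r_j+s_j)+O(1)$ and variance $Nd/2$.

For a fixed table, the entropy is at most the mean of $-\ln\hat\rho(X_t)$, for any density $\hat\rho$. Let $\hat\rho$ be the uniform mixture of the $\nu_j$ densities $g_j(x-M_t\sum_{i>j}y_i(w'))$. Since $\hat\rho(X_t)\geq e^{-Z_j}$,
\begin{equation}
\cS(t)\leq\E[Z_j\,|\,\mbox{table}]\qquad\mbox{for every }j\,. \label{upper}
\end{equation}

The true density $\rho(x,t)$ is the average over all words $w'$ of $g_0(x-M_t\sum_{i\geq1}y_i(w'))$. Condition on $w$, on the vectors $y_i(w)$, on $y_0$ and on the noise; this fixes $X_t$. The word $w'=w$ contributes $e^{-Z_0}$ to $\rho(X_t,t)$. For $j\geq1$, at most $\nu_0/\nu_j$ words have their last disagreement with $w$ at position $j$. For each of them, $y_1(w'),\dots,y_j(w')$ are independent of the conditioning, and averaging over these vectors turns its term into $g_j(\zeta_j)/\nu_0$. So the conditional mean of $\rho(X_t,t)$ is at most $\sum_je^{-Z_j}$. Jensen's inequality gives
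\begin{equation}
\E\,\cS(t)\geq-\E\ln\sum_je^{-Z_j}\geq\E\min_jZ_j-\ln(k+1)\geq Ns(t)-O(\sqrt N)\,. \label{lower}
\end{equation}

Equation (\ref{upper}), for the minimizing $j$ in Eq.~(\ref{envelope}), yields $\E(\cS-Ns)_+=O(\sqrt N)$. With Eq.~(\ref{lower}) we get $\E|\cS/N-s|=O(N^{-1/2})$, uniformly in $t$. Averaged over tables, the blocks of $X_0$ are independent Gaussians of covariance $C$, so also $\E\|C_0-C\|=O(N^{-1/2})$. For each $N$ there is thus a table with
$$
\|C_0-C\|+\int_0^\infty e^{-t}\,|\cS(t)/N-s(t)|\,dt=O(N^{-1/2})\,.
$$
The derivatives $\dot\cS/N$ are locally bounded, uniformly in $N$, so $\cS/N\to s$ locally uniformly.

{\bf Result 5:} \emph{Fix $C\geq0$. A function $s$ on $(0,\infty)$ with $s(1)=0$ is a locally uniform limit of $[\cS(t)-\cS(1)]/N$, with $N\to\infty$ and $C_0\to C$, if and only if it is an indefinite integral of the right-hand side of Eq.~(\ref{limit}) for some nondecreasing matrix function with $0\leq A(t)\leq C$.}

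For stable $F$, Eqs.~(\ref{U}) and (\ref{decay}) hold per particle. They show that $\cS/N$ tends to its equilibrium value as $t\to\infty$, uniformly in $N$, which fixes the additive constant. The heat release is determined by $C$. Result 5 then describes all three terms of the balance (\ref{balance}).

\subsection{Free Brownian motion}

For $d=1$, $F=0$ and $D=1/2$, the $N$ particles obey the heat equation $\partial_t\rho=\frac12\Delta\rho$ in $R^N$, and $2\dot\cS$ is the Fisher information. Equation (\ref{limit}) reads $2\dot s=1/[t+A(t)]$, and the monotonicity of $A$ is Costa's inequality \cite{costa}. A jump of $A$ makes $\dot s$ jump downwards, so $\dot\cS$ cannot be convex in every dimension. The jump itself is the known decoding threshold of a random code, \cite{mgs}. Its bearing on the question left open in \cite{zou} seems to have gone unnoticed. We now obtain an explicit dimension.

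Put $h(t)=\frac N2\ln(2\pi et)$. Draw $n$ independent points uniformly from a cube of volume $ne^{h(4)}$ in $R^N$. Let $X_0$ be uniformly distributed on these points and $X_t=X_0+\sqrt t\,Z$, with a standard Gaussian $Z$. Denote by $\bar\cS(t)$ the entropy averaged over the points.

A mixture of $n$ heat kernels has entropy at most $\ln n+h(t)$. By concavity, $\bar\cS(t)$ is also at most the entropy of the uniform density on the cube convolved with the heat kernel. Rescale the cube to unit size: the noise then vanishes as $n\to\infty$, so the latter entropy exceeds the logarithm of the volume by $o(1)$. Thus
\begin{equation}
\bar\cS(3)\leq\ln n+h(3)\,,\qquad \bar\cS(5)\leq\ln n+h(4)+o(1)\,. \label{up35}
\end{equation}

Condition on the selected point and on $Z$, and put $\zeta=(|Z|^2-N)/2$. The selected point contributes $e^{-h(t)-\zeta}/n$ to $\rho(X_t,t)$. All the others together contribute, on average, at most the inverse volume $e^{-h(4)}/n$. By Jensen's inequality and $\E\zeta=0$,
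$$
\bar\cS(t)\geq\ln n+h(t)-\E\ln(1+e^{-Y})\,,\qquad Y=m-\zeta\,,\quad m=\tfrac N2\ln(4/t)\,.
$$
Here $\E Y=m$ and $\E Y^2=r^2$, with $r=(m^2+N/2)^{1/2}$. We have $\ln(1+e^{-Y})=-Y/2+\ln[2\cosh(Y/2)]$, and the last term is a concave function of $Y^2$. Therefore
\begin{equation}
\bar\cS(t)\geq\ln n+h(t)-\tfrac12(r-m)-e^{-r}\,. \label{low24}
\end{equation}

At $t=4$ we have $\frac12(r-m)=\frac12\sqrt{N/2}$. At $t=2$ we have $\frac12(r-m)\leq N/(8m)=1/(4\ln2)$. Equations (\ref{up35}) and (\ref{low24}) give
\begin{multline}
\bar\cS(5)-3\bar\cS(4)+3\bar\cS(3)-\bar\cS(2)\\
\leq-\frac N2\ln\frac{32}{27}+\frac32\sqrt{\frac N2}+\frac1{4\ln2}+4e^{-\sqrt{N/2}}+o(1)\,.
\end{multline}
For $N=170$ the explicit terms add up to less than $-14.44+13.83+0.37<0$, and their sum decreases for larger $N$. For large $n$, some configuration of points therefore has a negative third difference. That difference equals $\int_2^3[\dot\cS(t+2)-2\dot\cS(t+1)+\dot\cS(t)]\,dt$, which would be nonnegative if $\dot\cS$ were convex.

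{\bf Result 6:} \emph{In every dimension $N\geq170$ there is a finitely supported initial law whose Fisher information is not convex along the heat flow. For this law $d^3\cS/dt^3<0$ at some $t\in(2,5)$.}

The first two derivatives of $\cS$ have the conjectured signs in all dimensions, \cite{costa}. Hence three is the lowest order at which the sign alternation fails.

\section{Conclusions}

The short list of temporal patterns in \cite{gar,mt} reflects the Gaussian form of the initial data. For arbitrary data, the shapes of the Kullback-Leibler entropy of a linear system are exactly the limits of sums of truncated energy curves of the noise-free motion. The Gibbs-Shannon entropy is restricted only if all modes decay at one purely exponential rate. This happens for the isotropic Ornstein-Uhlenbeck process and for the underdamped oscillator. Anisotropy, or critical or stronger damping, removes every restriction on the shape, and for a gas so does a polynomial anharmonicity.

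Results 1--3 classify shapes, and we do not determine the largest amplitude with which one particle can realize a given shape. The absolute scale is settled for linear systems in the many-particle limit, by Result 5. Nonlinear phase-space dynamics is not covered, and the convexity of the Fisher information in dimensions $5$ to $169$ is not decided here.

\end{document}
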